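\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\Err}{\operatorname{Err}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Long-time strong convergence for 2D NS]{The exact long-time strong speed of convergence of time numerical schemes for the stochastic 2D Navier-Stokes equations}
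\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the strong error of time discretizations of the 2D Navier-Stokes equations on the torus depends on the time horizon. The noise is additive and may act on only four Fourier modes, and the viscosity is arbitrary. The answer is given by the moment Lyapunov exponent $\Lambda(p)$ of the linearized flow. For the implicit Euler scheme with time mesh $h$, the best constant in a bound of order $h^p$ for the $q$-th moment of the error, $p\le q$, grows with the horizon at the exact exponential rate $\max(\Lambda(p),0)$. If the top Lyapunov exponent is not zero, the supremum of this moment over all times is $h^{\min(q,p^*)+o(1)}$, where $p^*$ is the point at which $\Lambda$ becomes positive. No method which observes the Brownian motion equally often does better. When the low modes are forced, we show that $p^*$ is finite at every viscosity and we identify the size of $\Lambda(p)$ for large $p$ up to a logarithm.
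\end{abstract}

\maketitle

\section{Introduction}\label{s1}
The velocity $u$ and the pressure $\pi$ of a randomly stirred incompressible fluid with viscosity $\nu>0$ on the torus $\TT^2=\RR^2/(2\pi\ZZ)^2$ satisfy
\begin{equation}\label{NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=G\,\dot W,\qquad \operatorname{div}u=0 .
\end{equation}
In this paper $W$ is a finite dimensional Brownian motion, and $G$ forces finitely many Fourier modes with amplitude $\sigma$. Our lower bounds use the hypoellipticity condition of Hairer and Mattingly \cite{HM06}, which four modes can satisfy.

The first rates of convergence for time discretizations of the stochastic Navier-Stokes equations were rates in probability, obtained by E.~Carelli and A.~Prohl \cite{CP} with the localization method of J.~Printems \cite{Pri}. H.~Bessaih and A.~Millet \cite{BM19} obtained rates in mean square. For an additive noise they bound the squared error of the implicit Euler scheme on $[0,T]$ by $Ch^\gamma$, where $h$ is the time mesh. Their exponent $\gamma<\frac12$ is of size $\nu^2/(\sigma^2T)$ when this ratio is small. The additive case was refined in \cite{BM22}, and the orders $1$ and $\frac32$ were reached in probability in \cite{BP} and \cite{BBCP}. These results concern a fixed time interval. Over unbounded intervals, N.~Glatt-Holtz and C.~Mondaini \cite{GM} proved convergence in law. Strong estimates which are uniform in time are known for other models, such as the damped Korteweg-de Vries equation \cite{LLZW}.

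These works leave open how the strong error really depends on $T$ and $\nu$. The deterioration found in \cite{BM19} could come from the proof, from the scheme, or from the equation. We answer this question with matching upper and lower bounds. To our knowledge, no lower bound of this kind has appeared for \eqref{NS}.

Let $J_{0,t}$ be the derivative of $u(t)$ with respect to the initial condition. Its moment Lyapunov exponent $\Lambda(p)$ is the exponential growth rate of $\EE\|J_{0,t}\|^p$; see \eqref{defLambda}. Let $u_N$ be the fully implicit Euler scheme with mesh $h=1/N$, and let $\cB$ be a large ball of regular initial conditions. We prove three results.

First, for $0<p\le q$, let $C_{p,q}(T)$ be the best constant such that
\[
\EE|u(t_k)-u_N(t_k)|_{L^2}^q\le C_{p,q}(T)\,h^p\qquad\text{for all } N\ge1,\ t_k\le T,\ u_0\in\cB .
\]
This constant is finite for all $\nu$ and $\sigma$, and
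\begin{equation}\label{main1}
\lim_{T\to\infty}\frac1T\log C_{p,q}(T)=\max\big(\Lambda(p),0\big).
\end{equation}

Second, set $p^*=\sup(\{0\}\cup\{p>0:\Lambda(p)<0\})$. If the top Lyapunov exponent $\lambda_1$ is not zero, then
\begin{equation}\label{main2}
\sup_{u_0\in\cB}\ \sup_{k\ge0}\ \EE|u(t_k)-u_N(t_k)|_{L^2}^q=h^{\min(q,p^*)+o(1)}\qquad\text{as }h\to0 .
\end{equation}
Here $p^*>0$ if $\lambda_1<0$, and $p^*=0$ if $\lambda_1>0$. The lower bounds in \eqref{main1} and \eqref{main2} hold for \emph{every} method which observes $W$ at $N$ deterministic times per unit of time. Thus the Euler scheme is optimal in both respects.

Third, suppose that the modes $|k|\le4$ are forced and set $\sR=\sigma^2/\nu^3$. Then $p^*\le C(1+1/\sR)$, and $p^*$ is comparable to $1/\sR$ when $\sR$ is small. For $p\ge C(1+1/\sR)$,
\begin{equation}\label{main3}
c\,\frac{p^2\sigma^2}{\nu^2}\le\Lambda(p)\le C\,\frac{p^2\sigma^2}{\nu^2}\,\log(2+p\sR).
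\end{equation}

So the order of convergence is one on bounded intervals, whatever the viscosity. Uniformly in time, the order in $L^q(\Omega)$ is $\min(1,p^*/q)$. For high moments it does depend on $\nu$ and $\sigma$, and no choice of scheme removes this dependence.

The statements concern the worst initial condition in $\cB$. We do not determine the sign of $\lambda_1$ at small viscosity, nor whether $p^*<2$ there. Positivity of $\lambda_1$ is expected, and it is known for Galerkin truncations \cite{BPS}. Recent work on the linearized flow includes \cite{HPRY,HS,LLL,PR}; we do not use it.

Let us describe the method. A local error of size $h$ becomes macroscopic when the linearized flow amplifies it by $1/h$, and the probability of this event is governed by $\Lambda$. Moment Lyapunov exponents \cite{Arn} play the same role for the two-point motion of a flow on a compact manifold in the work of P.~Baxendale and D.~Stroock \cite{BS}. For the upper bound we compare the scheme with the linearized flow on long time blocks. As in \cite{BM19}, all the weights in this comparison depend on the exact solution only. The blocks are joined by a variant of the weak Harris theorem \cite{HMS}. For the lower bound we compare two noises which agree at the observation times, a classical device for SDEs \cite{JMY,MY}. The new point is to do this on an exponentially rare event, over a time long enough for the difference to become nearly macroscopic. We show that the paths which dominate $\EE\|J_{0,t}\|^p$ have almost no cancellation between successive time intervals. This controls the nonlinear terms. It also lets us use the Malliavin matrix estimate of \cite{HM06,MP} to excite the growing direction through the few forced modes.

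Section \ref{s2} contains the notations and the properties of $\Lambda$. The Euler scheme is studied in Section \ref{s3}. Section \ref{s4} gives the lower bounds and proves \eqref{main1} and \eqref{main2}. Section \ref{s5} deals with the viscosity. Two technical lemmas are proved in Section \ref{s6}. The letters $c$ and $C$ denote positive constants whose values may vary.

\section{Notations and preliminary results}\label{s2}
Let $H$ be the space of square integrable, divergence free vector fields on $\TT^2$ with mean zero. Set $A=-\Delta$, $|u|_s=|A^{s/2}u|_{L^2}$ and $|u|=|u|_0$, and let $H^s$ be the corresponding spaces. We write $\|\cdot\|_{a\to b}$ for the operator norm from $H^a$ to $H^b$, and $\|\cdot\|=\|\cdot\|_{0\to0}$. Let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$, and set
\[
F(u)=\nu Au+B(u,u),\qquad L_uv=B(u,v)+B(v,u).
\]
Then \eqref{NS} reads $du+F(u)\,dt=G\,dW$. We have $\langle B(u,v),v\rangle=0$. The H\"older, Ladyzhenskaya and Young inequalities give
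\begin{equation}\label{tri}
|\langle B(\xi,u),\xi\rangle|\le C|u|_2|\xi|^{3/2}|\xi|_1^{1/2}\le\frac\nu2|\xi|_1^2+C|u|_2^{4/3}|\xi|^2 .
\end{equation}

Let $\cZ=-\cZ$ be a nonempty finite subset of $\ZZ^2\setminus\{0\}$, and let $GW=\sum_{k\in\cZ}g_kW_k$ with independent Brownian motions $W_k$. Here $g_k=\sigma a_kk^\perp\sin(k\cdot x)$ for $k$ in one half of the lattice, $g_k=\sigma a_kk^\perp\cos(k\cdot x)$ in the other half, and $a_k\ne0$. Note that $B(g_k,g_k)=0$. The lower bounds require the following assumption.

\smallskip\noindent{\bf Condition (G)} The set $\cZ$ generates $\ZZ^2$ and contains two vectors of different lengths.
\smallskip

Set $\cB_K=\{u_0:|u_0|_6\le K\}$ and ${\mathcal E}_0=\sum_k|g_k|_1^2$. For integers $j\ge0$ set
\begin{align*}
S_j&=1+\sup_{[j,j+1]}|u|_6+\|u\|_{C^{1/3}([j,j+1];H^4)},\\
\Gamma_j&=\exp\Big(C_0+C_0\sup_{[j,j+1]}|u|_1+C_0\int_j^{j+1}|u|_2^{4/3}\,dt\Big),
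\end{align*}
where $C_0=C_0(\nu)$ is large. We recall two standard estimates; see \cite[Lemma 4.10]{HM06} and \cite[Chapter 2]{KS}. For $0<\alpha\le\alpha_0:=c\nu/{\mathcal E}_0$, $s\ge0$ and $r\ge1$,
\begin{gather}
\EE\exp\Big\{\alpha\sup_{t\ge s}\Big(|u(t)|_1^2+\nu\int_s^t|u|_2^2-{\mathcal E}_0(t-s)\Big)\Big\}\le C\exp\big(\alpha e^{-\nu s}|u_0|_1^2\big),\label{expmom}\\
\EE|u(1)|_6^r\le C_r(1+|u_0|_1)^{C_r},\qquad \EE S_0^r\le C_r(1+|u_0|_6)^{C_r}.\label{reg}
\end{gather}
Since $\log\Gamma_0$ is subquadratic, \eqref{expmom} gives $\EE\Gamma_0^r\le C_{r,\epsilon}\exp(\epsilon|u_0|_1^2)$ for all $r,\epsilon>0$. Set
\[
\cV(u)=\exp\big(\tfrac{\alpha_0}2|u|_1^2\big)+|u|_6,\qquad \theta=\tfrac12(1+e^{-\nu})<1 .
\]
By the Cauchy-Schwarz inequality, for $r>0$ and $n\ge1$,
\begin{equation}\label{lyap}
\EE\big[\Gamma_0^r\,\cV(u(1))\big]\le C_r\cV(u_0)^\theta,\qquad \EE\,\cV(u(n))\le C\,\cV(u_0)^\theta .
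\end{equation}
Moreover, uniformly in $u_0\in\cB_K$,
\begin{equation}\label{unif}
\sup_{j\ge0}\EE\big[\Gamma_j^r+S_j^r+\cV(u(j))^2\big]\le C(r,K).
\end{equation}

Let $J_{r,t}$ be the propagator of the linearized equation $\partial_t\xi+\nu A\xi+L_{u(t)}\xi=0$.

\begin{lemma}\label{lemJ}
Let $j\le r<t\le j+1$, $a\in\{-2,1,2\}$ and $b\in\{0,1\}$. Then
\[
\|J_{r,t}\|\le\Gamma_j,\quad \|J^*_{j,j+1}\|_{0\to1}\le\Gamma_j,\quad
\|J_{r,t}\|_{a\to a}+(t-r)^{\frac12}\|J_{r,t}\|_{b\to b+1}\le CS_j^C\Gamma_j .
\]
\end{lemma}

For $p\ge0$, the \emph{moment Lyapunov exponent} is
\begin{equation}\label{defLambda}
\Lambda(p)=\sup_{K>0}\ \limsup_{t\to\infty}\frac1t\log\sup_{u_0\in\cB_K}\EE\|J_{0,t}\|^p .
\end{equation}
We shall work with the submultiplicative sequence
\[
m_p(n)=\sup_{u_0\in H^6}\cV(u_0)^{-1}\,\EE\big[\|J_{0,n}\|^p\,\cV(u(n))\big].
\]
Under {\bf (G)} there is a unique invariant measure $\mu$, which is exponentially mixing \cite{HM06,HM08}. The top Lyapunov exponent is $\lambda_1=\lim_nn^{-1}\EE_\mu\log\|J_{0,n}\|\in[-\infty,\infty)$.

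\begin{lemma}\label{lemLambda}
{\rm (a)} We have $n^{-1}\log m_p(n)\to\Lambda(p)\in[-\infty,\infty)$. The function $\Lambda$ is convex and $\Lambda(0)=0$.

{\rm (b)} Under {\bf (G)}, $\Lambda(p)\ge p\lambda_1$. If $\lambda_1<0$, then $\Lambda(p)<0$ for some $p>0$.

{\rm (c)} For every $q>0$ there is $K_0(q)$ with the following property. Let $K\ge K_0(q)$, $p\le q$, $\Lambda:=\Lambda(p)>0$ and $\epsilon>0$, and let $T$ be a large integer. Then there are $u_0\in\cB_K$, an integer $t\le T$ and $x\ge1$ such that
\begin{equation}\label{level}
x^p\,\PP\big(x\le\|J_{0,t}\|\le2x\big)\ge e^{\Lambda t-\epsilon T}.
\end{equation}
They can be chosen so that the left hand side is at least $e^{(\Lambda-\epsilon)T}$. Alternatively, given $x_0\in[2,e^{\Lambda T/(2p)}]$, they can be chosen so that $x_0\le x\le x_0e^{\epsilon T}$.
\end{lemma}

Both lemmas are proved in Section \ref{s6}.

\section{Euler time scheme}\label{s3}
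Condition {\bf (G)} is not needed in this section.

\subsection{Description of the scheme and first results}
Let $h=1/N$, $t_k=kh$ and $\Delta_kW=W(t_k)-W(t_{k-1})$. The fully implicit Euler scheme is defined by $u_N(0)=u_0$ and
\begin{equation}\label{scheme}
u_N(t_k)-u_N(t_{k-1})+hF(u_N(t_k))=G\Delta_kW .
\end{equation}
A solution in $H^1$ exists at each step. We take any solution which is a measurable function of $u_N(t_{k-1})$ and $\Delta_kW$.

Testing \eqref{scheme} with $u_N(t_k)$ gives $(1+\nu h)|u_N(t_k)|\le|u_N(t_{k-1})+G\Delta_kW|$. For $r\ge2$ and $\epsilon>0$ we have $\EE|v+G\Delta_kW|^r\le(1+\epsilon h)|v|^r+C_{r,\epsilon}h$. Hence, uniformly in $N$,
\begin{equation}\label{momN}
\EE\big[|u_N(t_l)|^r\,\big|\,{\mathcal F}_{t_k}\big]\le e^{-c(t_l-t_k)}|u_N(t_k)|^r+C_r,\qquad k\le l .
\end{equation}
We denote the error by $e_k=u(t_k)-u_N(t_k)$.

\subsection{A localized error estimate}
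Fix an integer $T_0\ge2$. We work on the block $[0,T_0]$ and allow an arbitrary initial error $e_0$. Set $\Gamma=\prod_{j<T_0}\Gamma_j$ and
\[
\Theta_k=\sum_{i\le k}\int_{t_{i-1}}^{t_i}\big[F(u(t_i))-F(u(s))\big]ds=\sum_{i\le k}\int_{t_{i-1}}^{t_i}(s-t_{i-1})\,dF(u(s)).
\]
By It\^o's formula, $dF(u)=(\nu A+L_u)(-F(u)\,dt+G\,dW)$ in $H^2$. The Burkholder-Davis-Gundy inequality then shows that
\[
Y:=\Gamma+\max_{j<T_0}S_j+h^{-1}\max_{t_k\le T_0}|\Theta_k|_2
\]
has moments of all orders, bounded uniformly in $h$ and in $u(0)\in\cB_K$. By \eqref{expmom}--\eqref{unif}, the same holds uniformly over the later blocks $[jT_0,(j+1)T_0]$. Note that $Y$ does not involve $u_N$.

\begin{prop}\label{block}
There is $C=C(T_0)$ such that the following holds on $\{hX\le1\}$, where $X=CY^C$. First,
\begin{equation}\label{lip}
\max_{t_k\le T_0}|e_k|\le\Gamma|e_0|+hX .
\end{equation}
Second, if $\gamma\in(0,1)$, $|e_0|\le\gamma^3$ and $h\le\gamma^9$, then
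\begin{equation}\label{lin}
|e_{NT_0}|\le\big(\Gamma_{T_0-1}^2\|J_{0,T_0-1}\|+\gamma X\big)|e_0|+\gamma^{-2}hX .
\end{equation}
\end{prop}
\begin{proof}
We write $\lesssim$ for an inequality up to a factor of the form $CY^C$.

\noindent{\bf Step 1: Energy estimate.}
The sequence $v_k=u(t_k)-\Theta_k$ satisfies \eqref{scheme} with the extra term $hr_k$ on the right, where $r_k=F(v_k)-F(u(t_k))$ and $|r_k|\lesssim h$. Hence $f_k=v_k-u_N(t_k)$ solves
\begin{equation}\label{eqf}
f_k-f_{k-1}+h\big[\nu Af_k+L_{v_k}f_k-B(f_k,f_k)\big]=hr_k,\qquad f_0=e_0 .
\end{equation}
Test with $f_k$ and use \eqref{tri}. With $c_k=1+C|v_k|_2^{4/3}$, we obtain
\[
|f_k|^2-|f_{k-1}|^2+|f_k-f_{k-1}|^2+\nu h|f_k|_1^2\le hc_k|f_k|^2+h|r_k|^2 .
\]
For $s\in[t_{k-1},t_k]$ we have $|v_k-u(s)|_2\lesssim h^{1/3}$. So on $\{hX\le1\}$ we have $hc_k\le\frac12$, and the sum of $hc_k$ over $j<t_k\le j+1$ is at most $C+C\int_j^{j+1}|u|_2^{4/3}$. Therefore the discrete Gronwall factor for $|f_k|$ on $[j,j+1]$ is at most $\Gamma_j$. Since $|e_k-f_k|\lesssim h$, this proves \eqref{lip}. With $\varepsilon_0=|e_0|+h$, it also gives
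\begin{equation}\label{energy}
\max_k|f_k|^2+\sum_k|f_k-f_{k-1}|^2+h\sum_k|f_k|_1^2\lesssim\varepsilon_0^2 .
\end{equation}

\noindent{\bf Step 2: Comparison with the linearized flow.}
Let $\bar f$ be the piecewise linear interpolation of $(f_k)$. Let $f^+,v^+,r^+$ be equal to $f_k,v_k,r_k$ on $(t_{k-1},t_k]$. By \eqref{eqf},
\[
(\partial_t+\nu A+L_u)\bar f=(\nu A+L_u)(\bar f-f^+)+L_{u-v^+}f^++B(f^+,f^+)+r^+ .
\]
Use \eqref{energy} and $|B(f,f)|_{-2}\le C|f||f|_1$. The norm of the right hand side in $L^1(0,T_0;H^{-2})$ is
\[
\lesssim h^{1/2}\varepsilon_0+h^{1/3}\varepsilon_0+\varepsilon_0^2+h\lesssim\gamma^3\varepsilon_0+h .
\]
By Lemma \ref{lemJ}, $d_k=f_k-J_{0,t_k}e_0$ satisfies $|d_k|_{-2}\lesssim\gamma^3\varepsilon_0+h$. By \eqref{energy} and Lemma \ref{lemJ}, there is $k$ with $T_0-1<t_k\le T_0$ and $|d_k|_1\lesssim\varepsilon_0$. For this $k$,
\[
|d_k|\le|d_k|_{-2}^{1/3}|d_k|_1^{2/3}\lesssim\gamma\varepsilon_0+\gamma^{-2}h .
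\]
Now $\|J_{0,t_k}\|\le\Gamma_{T_0-1}\|J_{0,T_0-1}\|$. Step 1 on $[t_k,T_0]$ gives a second factor $\Gamma_{T_0-1}$, and \eqref{lin} follows.
\end{proof}

\subsection{Strong speed of convergence}
\begin{theorem}\label{upper}
Let $0<p\le q$, $K>0$ and $\epsilon>0$. There is $C$ such that for all $N\ge1$, $k\ge0$ and $u_0\in\cB_K$,
\[
\EE|u(t_k)-u_N(t_k)|^q\le C\,h^p\exp\big\{(\max(\Lambda(p),0)+\epsilon)\,t_k\big\}.
\]
If $\Lambda(p)<0$, the exponential factor can be omitted.
\end{theorem}
\begin{proof}
By \eqref{unif} and \eqref{momN} we may assume that $h$ is small. Write $e^j=e_{jNT_0}$ and $\cV^j=\cV(u(jT_0))$, and let $\EE_j$ be the conditional expectation given ${\mathcal F}_{jT_0}$. We first show that for any $p>0$ and any real $\ell>\Lambda(p)$ with $\ell\ne0$, there is $T_0$ such that
\begin{equation}\label{goal}
\EE\min(|e^j|,1)^p\le Ch^pe^{\max(\ell,0)jT_0}.
\end{equation}

\noindent{\bf Step 1: Small errors.}
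Set $\varrho=e^{\ell T_0}$. Let $M$ be the minimum of the two factors which multiply the initial error in \eqref{lip} and \eqref{lin}, on the $j$-th block. We claim that for $T_0$ large, and then $\gamma$ small,
\begin{equation}\label{contr}
\EE_j\big[(2M)^p\cV^{j+1}\big]\le\varrho\,\cV^j .
\end{equation}
By \eqref{lyap}, the term $\Gamma_{T_0-1}^2\|J_{0,T_0-1}\|$ contributes at most $Cm_p(T_0-1)\cV^j$. This is below $\frac12\varrho\cV^j$ for $T_0$ large, by Lemma \ref{lemLambda}(a). Fix such a $T_0$. Since $M\le\Gamma$, the left hand side of \eqref{contr} is at most $C^{T_0}(\cV^j)^\theta$. So \eqref{contr} holds when $\cV^j$ exceeds some constant $K_1$. When $\cV^j\le K_1$, the term $\gamma X$ contributes at most $C(T_0,K_1)\gamma^p$. This proves the claim.

\noindent{\bf Step 2: A Lyapunov function.}
Set $p_1=\min(p,2)$ and $\cW^j=\cV^j+|u_N(jT_0)|^{p_1}$. By \eqref{lyap} and \eqref{momN}, we may assume that $T_0$ was chosen so large that
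\[
\EE_j\cW^{j+1}\le\tfrac12\cW^j+C_1 .
\]
For $\delta,\beta\in(0,1)$ define
\[
\cL^j=\min\big\{\delta^{-p}|e^j|^p\cV^j,\ 1+\beta\cW^j\big\}\ \ge\ \min(|e^j|,1)^p .
\]
Call the state \emph{near} if the first term is the smaller one, and \emph{far} otherwise. Since $\cW^j\le C\cV^j(1+|e^j|^p)$, we can fix $\delta$, independently of $\beta$, so that $|e^j|\le\gamma^3$ in every near state.

On $\{hX>1\}$ we have $\cL^{j+1}\le(hX)^p(1+\cW^{j+1})$. Hence Proposition \ref{block} and \eqref{contr} give
\begin{equation}\label{onestep}
\EE_j\cL^{j+1}\le\begin{cases}\varrho\,\cL^j+h^pZ_j&\text{in a near state},\\ (1+C_1\beta)\,\cL^j&\text{in a far state},\end{cases}
\end{equation}
where $Z_j\ge0$ and $\sup_j\EE Z_j\le C$. If $\ell>0$, choose $\beta$ such that $1+C_1\beta\le\varrho$. Since $\cL^0=0$, this gives \eqref{goal}.

\noindent{\bf Step 3: The case $\ell<0$.}
Suppose that $\cW^j\le8C_1$. Consider the event that $z=G(W-W(jT_0))$ stays smaller than $\eta$ during the next $n$ blocks. For $\eta$ small,
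\[
\langle F(v+z),v\rangle\ge\frac\nu2|v|_1^2-C\eta^2 .
\]
So on this event both $u-z$ and $u_N-z$ decay exponentially to size $C\eta$ in $H$, uniformly in $h$. By parabolic regularity, $\cV^{j+n}$ is then bounded independently of $n$ and $\eta$. Thus there are $n$ and $\pi_0>0$, independent of $h$ and $\beta$, such that $\cL^{j+n}\le\frac12$ with conditional probability at least $\pi_0$.

We now bound $\EE_j\cL^{j+n}$ in three cases. In a near state, \eqref{onestep} gives $\varrho(1+C_1\beta)^n\cL^j$, plus a term whose expectation is $O(h^p)$. In a far state with $\cW^j\le8C_1$, we get $1-\pi_0/2+10C_1\beta$, while $\cL^j\ge1$. In a far state with $\cW^j>8C_1$, we get
\[
1+\tfrac34\beta\cW^j\le\frac{1+6C_1\beta}{1+8C_1\beta}\,\cL^j .
\]
For $\beta$ small we deduce $\EE\cL^{j+n}\le\varrho'\,\EE\cL^j+Ch^p$ with $\varrho'<1$. This proves \eqref{goal}.

\noindent{\bf Step 4: Conclusion.}
Let $t_k$ lie in the $j$-th block. Apply \eqref{lip} if $hX\le1$ and $|e^j|\le1$. In all cases we obtain
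\[
|e_k|\le X(1+|e_k|)\big(\min(|e^j|,1)+h\big),
\]
and $X(1+|e_k|)$ has bounded moments of all orders. By H\"older's inequality, for $p'>p$,
\[
\EE|e_k|^q\le C\big(\EE\min(|e^j|,1)^{p'}+h^{p'}\big)^{p/p'}.
\]
By convexity, $\limsup_{p'\downarrow p}\Lambda(p')\le\Lambda(p)$. So \eqref{goal}, applied with $p'$ close to $p$, concludes the proof.
\end{proof}

\section{Lower bounds for arbitrary schemes}\label{s4}
\subsection{Description of the methods}
\begin{defn}
A method of frequency $N$ assigns to each $u_0$ and each integer $t\ge1$ an $H$-valued random variable $\hat u(t)$, which is a measurable function of $(W(s))_{s\in{\mathcal T}}$. The set ${\mathcal T}$ is deterministic and has at most $N$ points in each interval $(j,j+1]$.
\end{defn}
This class contains the Euler and splitting schemes of \cite{BM19}, and the conditional expectation of $u(t)$ given the observations.

We use the following consequence of {\bf (G)}. For all $C_3,r\ge1$ and $\varepsilon\in(0,1)$,
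\begin{equation}\label{malliavin}
\PP\Big(\inf_{|\eta|=1,\ |\eta|_1\le C_3}\int_0^{1/2}|G^*J^*_{s,1/2}\eta|^2ds<\varepsilon\Big)\le C(C_3,r)\,\varepsilon^r\exp(\alpha_0|u_0|_1^2).
\end{equation}
This is \cite[Theorem 4.12]{HM06}, which rests on \cite{MP}. That theorem is written for the vorticity. It applies to any random covector $\phi$ whose projection on finitely many fixed modes is at least a fixed multiple of $\|\phi\|_{H^1}$. Here $\eta=\nabla^\perp\phi$, and the bound $|\eta|_1\le C_3|\eta|$ implies this condition for the modes $|k|\le2C_3$.

\subsection{A localized lower bound}
\begin{prop}\label{rare}
Assume {\bf (G)}, and let $p,K>0$ with $\Lambda:=\Lambda(p)>0$. There is $C_*$ such that the following holds for $\delta\in(0,1)$, $\epsilon=\frac14\min(p,1)\delta$ and $T$ large. Suppose that $u_0\in\cB_K$, an integer $t\le T$ and $x\ge e^{C_*\delta T}$ satisfy \eqref{level}. Then every method of frequency $N\le xe^{-C_*\delta T}$ satisfies
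\[
\PP\big(|u(t)-\hat u(t)|\ge e^{-C_*\delta T}\big)\ge e^{-C_*\delta T}\,\PP\big(x\le\|J_{0,t}\|\le2x\big).
\]
\end{prop}
\begin{proof}
Set $\Xi=\|J_{0,t}\|$, $E_0=\{x\le\Xi\le2x\}$, $D=e^{\delta T}$ and $n=\lceil\delta T\rceil$. Constants in exponents do not depend on $\delta$. By \eqref{level} and \eqref{lyap},
\[
x^pe^{-\epsilon T}\le x^{2p}\PP(E_0)\le\EE\Xi^{2p}\le e^{C(t+1)}.
\]
Hence $t\ge n+1$ if $C_*$ is large, and $\PP(E_0)\ge e^{-CT}$.

\noindent{\bf Step 1: Structure of the dominant paths.}
We claim that on a subset of $E_0$ of probability at least $\frac12\PP(E_0)$, the following properties hold for all integers $0\le r\le s\le t$.
\begin{enumerate}
\item[(i)] $\|J_{0,r}\|\,\|J_{r,s}\|\,\|J_{s,t}\|\le D\,\Xi$.
\item[(ii)] $\|J_{r,s}\|\ge D^{-1}$.
\item[(iii)] $\prod_{j\le n}\Gamma_j\le D^{C_2}$, for a suitable constant $C_2$.
\item[(iv)] $\Gamma_j\le D$ and $S_j\le D$ for $j<t$.
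\item[(v)] For $1\le j\le n$ and all $\eta$ with $|\eta|_1\le e^{C_2+3}|\eta|$,
\[
\int_{j-1/2}^j|G^*J^*_{\tau,j}\eta|^2d\tau\ge D^{-2}|\eta|^2 .
\]
\end{enumerate}
There are $O(T^2)$ conditions. By \eqref{level}, it suffices to show that the failure of each one contributes at most $Ce^{\Lambda t-3\epsilon T}$ to $\EE\Xi^p$.

Recall that $m_p(l)\le C_\epsilon e^{(\Lambda+\epsilon)l}$. By the Markov property, the failure of (i) contributes at most
\[
CD^{-p}m_p(r)\,m_p(s-r)\,m_p(t-s)\le CD^{-p}e^{\Lambda t+\epsilon T}.
\]
The failure of (ii) contributes at most $CD^{-p}m_p(r)m_p(t-s)$, which obeys the same bound because $\Lambda>0$. For (iii), we use \eqref{lyap} with exponent $p+1$ and get $D^{-C_2}C^{n+1}m_p(t-n-1)$. This is small enough if $C_2$ is large. Finally, by \eqref{unif} and \eqref{malliavin}, conditions (iv) and (v) fail with probability $O(D^{-a})$ for every $a$. The Cauchy-Schwarz inequality then applies, and the claim is proved.

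We work on this subset. For integers $j$ set $\rho(j)=\Xi/\|J_{j,t}\|$, and interpolate linearly in between. Then $\rho(0)=1$, $\rho(t)=\Xi$ and $\rho(j)\le\|J_{0,j}\|$. Properties (i), (ii) and (iv) give, for integers $r\le s$,
\[
\|J_{r,s}\|\le D\frac{\rho(s)}{\rho(r)},\qquad \frac{\rho(s)}{\rho(r)}\ge D^{-2},\qquad \rho(r+1)\le D\rho(r).
\]
In particular $D^{-2}\le\rho\le D^2\Xi$. With Lemma \ref{lemJ} we deduce, for all real $0\le r<s\le t$,
\begin{equation}\label{kernel}
\|J_{r,s}\|+\|J_{r,s}\|_{2\to2}+\min\big(1,(s-r)^{1/2}\big)\|J_{r,s}\|_{1\to2}\le D^C\frac{\rho(s)}{\rho(r)} .
\end{equation}

\noindent{\bf Step 2: The noise reaches the growing direction.}
Choose a unit vector $\phi$ such that $\eta_s=J^*_{s,t}\phi$ satisfies $|\eta_0|=\Xi$. By Lemma \ref{lemJ}, $|\eta_j|_1\le\Gamma_j|\eta_{j+1}|$. Also $|\eta_1|\ge\Xi/D$ and $|\eta_{n+1}|\le D^2\Xi$. Hence
\[
\prod_{j=1}^n\frac{|\eta_j|_1}{|\eta_j|}\le D^{C_2}\frac{|\eta_{n+1}|}{|\eta_1|}\le e^{(C_2+3)n}.
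\]
So (v) applies to $\eta_j$ for some $1\le j\le n$, and $|\eta_j|\ge D^{-C_2}\Xi$ by (iii). Thus $|\langle\eta_s,g_k\rangle|\ge D^{-C}\Xi$ for some $k\in\cZ$ and some time $s$. At time $t$ this quantity is bounded by a constant. Moreover,
\[
\frac d{ds}\langle\eta_s,g_k\rangle=\langle\phi,J_{s,t}\zeta_s\rangle,\qquad\text{where }\ \zeta_s=(\nu A+L_{u(s)})g_k .
\]
Therefore $|J_{s,t}\zeta_s|\ge D^{-C}\Xi$ for some $s\in[0,t]$.

For $s\le s'\le s+1$ we have $J_{s,t}\zeta_s-J_{s',t}\zeta_{s'}=J_{s',t}(J_{s,s'}\zeta_s-\zeta_{s'})$. By (iv) and \eqref{kernel}, its norm is at most $D^C\Xi|s-s'|^{1/3}$.

Let $\sD=D^{C_4}$ be large enough to absorb all the factors $D^C$, $T$ and $C$ in this step and the next. Set $\iota=1/\lceil\sD^6\rceil$ and cut $[0,t]$ into intervals of length $\iota$. By the pigeonhole principle there are a deterministic interval $I$, a deterministic $k\in\cZ$ and an event $E_1$ with $\PP(E_1)\ge\iota\,\PP(E_0)/(2T|\cZ|)$, on which Step 1 holds and
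\begin{equation}\label{seed}
\Big|\int_I\varphi(s)J_{s,t}\zeta_s\,ds\Big|\ge\frac{3\Xi}{\sD}\int_I\varphi(s)\,ds\qquad\text{for all continuous }\varphi\ge0 .
\end{equation}

\noindent{\bf Step 3: An invisible perturbation of the noise.}
Let $\varphi(s)=\kappa\operatorname{dist}(s,{\mathcal T}\cup I^c)$. Then $\int\varphi\ge\kappa\iota^2/(4N+4)$. If $N\le x\sD^{-8}$, we can choose $\kappa\le1$ such that
\[
\int\varphi=\beta:=\sD^{-5}/x .
\]
Let $\tilde W$ be obtained from $W$ by adding $\varphi$ to $W_k$, and let $\tilde u$ be the corresponding solution. The method returns the same value for $W$ and $\tilde W$. The process $y=\tilde u-u-\varphi g_k$ solves
\begin{equation}\label{eqy}
(\partial_s+\nu A+L_u)y=-\varphi\zeta-\varphi L_{g_k}y-B(y,y),\qquad y(0)=0 .
\end{equation}
Set $Y(s)=\sup_{r\le s}|y(r)|_2/\rho(r)$. We use Duhamel's formula, \eqref{kernel}, $\varphi\le\iota$, and $|B(v,w)|_1\le C|v|_2|w|_2$. On $E_1$ this gives
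\[
Y\le\sD\big(\beta+\iota Y+xY^2\big).
\]
Since $Y$ is continuous and $Y(0)=0$, it follows that $Y\le2\sD\beta$ on $[0,t]$. The last two terms of \eqref{eqy} therefore contribute to $y(t)$ at most
\[
\Xi\,\sD(\iota Y+xY^2)\le\Xi\beta\,(2\sD^{-4}+4\sD^{-2})\le\Xi\beta/\sD .
\]
Since $\varphi(t)=0$, \eqref{seed} yields $|\tilde u(t)-u(t)|\ge2\Xi\beta/\sD\ge2\sD^{-6}$ on $E_1$.

Let ${\mathcal A}$ be the set of noise paths for which $|u(t)-\hat u(t)|\ge\sD^{-6}$. On $E_1$, either $W$ or $\tilde W$ belongs to ${\mathcal A}$. Since $\int\dot\varphi^2\le\iota$, the Cameron-Martin formula gives
\[
\PP\Big(\tilde W\in{\mathcal A},\ \Big|\int\dot\varphi\,dW_k\Big|\le1\Big)\le e^2\,\PP(W\in{\mathcal A}).
\]
Consequently
\begin{equation}\label{CM}
\PP(E_1)\le(1+e^2)\,\PP(W\in{\mathcal A})+2e^{-1/(2\iota)}.
\end{equation}
The last term is negligible compared with $\PP(E_1)\ge e^{-CT}$. This concludes the proof.
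\end{proof}

\subsection{Optimal strong speed of convergence}
\begin{theorem}\label{lower}
Assume {\bf (G)}, and let $0<p\le q$ and $K\ge K_0(q)$. For each $N$ let $\hat u_N$ be a method of frequency $N$, and set
\[
\Err_N(T)=\sup_{u_0\in\cB_K}\ \max_{t\in\{1,\dots,\lfloor T\rfloor\}}\EE|u(t)-\hat u_N(t)|^q .
\]
{\rm (a)} We have $\Err_N(1)\ge cN^{-q}$.

\noindent{\rm (b)} If $\Lambda(p)>0$, then $\liminf_{T\to\infty}T^{-1}\log\sup_N\big(N^p\Err_N(T)\big)\ge\Lambda(p)$.

\noindent{\rm (c)} If $\Lambda(p)>0$, then $\Err_N(T_N)\ge N^{-p-o(1)}$, where $T_N=\lceil4p\log N/\Lambda(p)\rceil$.
\end{theorem}
\begin{proof}
(a) Repeat Step 3 above with $t=1$, $I=[1-\iota,1]$, $\kappa=1$ and $\rho=1$. Let $E_1$ be an event of probability at least $\frac12$ on which $\Gamma_0$ and $S_0$ are bounded by a constant. On $E_1$,
\[
\Big|y(1)+\zeta_1\int\varphi\Big|\le C\iota^{1/3}\int\varphi .
\]
Since $B(g_k,g_k)=0$, we have $\langle\zeta_1,g_k\rangle=\nu|g_k|_1^2$. So for a small fixed $\iota$ we get $|y(1)|\ge c/N$ on $E_1$, and \eqref{CM} gives the result.

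(b) Take $u_0,t,x$ from the first option in Lemma \ref{lemLambda}(c). Then $x^p\ge e^{(\Lambda(p)-\epsilon)T}$, so Proposition \ref{rare} applies for small $\delta$, with $N=\lfloor xe^{-C_*\delta T}\rfloor$. It gives $N^p\Err_N(T)\ge e^{(\Lambda(p)-C\delta)T}$. Let $\delta\to0$.

(c) Take $T=T_N$ and $x_0=Ne^{C_*\delta T}$ in the second option. For small $\delta$ we have $x_0\le e^{\Lambda(p)T/(2p)}$. Proposition \ref{rare} gives $\Err_N(T_N)\ge e^{-C\delta T}x^{-p}\ge N^{-p-C\delta}$. Let $\delta\to0$.
\end{proof}

\begin{cor}\label{exact}
Assume {\bf (G)}, and let $q>0$ and $\cB=\cB_K$ with $K\ge K_0(q)$. Then \eqref{main1} holds for $0<p\le q$. If $\lambda_1\ne0$, then \eqref{main2} holds, and $p^*>0$ if and only if $\lambda_1<0$. No family of methods of frequency $N$ improves either exponent.
\end{cor}
\begin{proof}
Identity \eqref{main1} follows from Theorem \ref{upper} and Theorem \ref{lower}(a),(b). If $\lambda_1>0$, Lemma \ref{lemLambda}(b) shows that $\Lambda>0$ on $(0,\infty)$, so $p^*=0$. If $\lambda_1<0$, it shows that $p^*>0$. By convexity, $\Lambda$ is then negative on $(0,p^*)$ and positive on $(p^*,\infty)$. The upper bound in \eqref{main2} follows from Theorem \ref{upper}, or from the moment bounds when $p^*=0$. The lower bound follows from Theorem \ref{lower}(a) if $q\le p^*$, and from Theorem \ref{lower}(c) if $q>p^*$.
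\end{proof}

\section{Dependence on the viscosity}\label{s5}
In this section the constants depend only on $\cZ$ and $(a_k)$. Recall that $\sR=\sigma^2/\nu^3$.

\begin{theorem}\label{visc}
{\rm (a)} If $\sR\le c$ and $0<p\le c/\sR$, then $\Lambda(p)\le-\nu p/4$.

{\rm (b)} If $\cZ\supset\{0<|k|\le4\}$ and $p\ge C(1+1/\sR)$, then \eqref{main3} holds.

Under the assumption on $\cZ$ in {\rm (b)}, we therefore have $p^*\le C(1+1/\sR)$ for every viscosity, and $c/\sR\le p^*\le C/\sR$ for small $\sR$.
\end{theorem}

The scaling $u(t)=\nu\tilde u(\nu t)$ replaces $(\nu,\sigma^2)$ by $(1,\sR)$ and divides $\Lambda$ by $\nu$. So we assume that $\nu=1$ and $\sigma^2=\sR$.

\subsection{Upper estimates of $\Lambda$}
By \eqref{expmom}, for $0<\gamma\le c/\sigma^2$ and $u_0\in\cB_K$,
\begin{equation}\label{diss}
\EE\exp\Big(\gamma\int_0^t|u|_2^2\Big)\le C(K,\sigma)\,e^{C\gamma\sigma^2t}.
\end{equation}
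The bound $|\langle B(\xi,u),\xi\rangle|\le C|u|_1|\xi||\xi|_1$ gives $\log\|J_{0,t}\|\le-\frac t2+C\int_0^t|u|_2^2$. Hence $\Lambda(p)\le-\frac p2+Cp\sigma^2$ for $p\le c/\sigma^2$, which proves (a).

Next let $a=|u|_2$ and split $u$ at the frequency $2+a$. The gradient of the low part is at most $Ca\sqrt{\log(2+a)}$ in $L^\infty$. The gradient of the high part is at most $C$ in $L^2$. Therefore
\[
p\,\frac d{dt}\log|\xi|\le Cp+Cpa\sqrt{\log(2+a)}\le\frac c{\sigma^2}a^2+Cp+Cp^2\sigma^2\log(2+p\sigma^2).
\]
With \eqref{diss}, this proves the upper bound in \eqref{main3} when $p\ge1$ and $p\sigma^2\ge1$.

\subsection{Lower estimate of $\Lambda$}
We keep the flow close to an unstable shear flow. In this subsection $\omega$, $w$ and $\xi$ are scalar vorticities, and $|\cdot|_s$ is their $H^s$ norm. The nonlinearity is the Poisson bracket $\{\Delta^{-1}\omega,\omega\}$. Its linearization at $\bar\omega=U\cos2x_2$ is $UL_0$, where, up to a sign which plays no role,
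\[
L_0=\tfrac12\sin(2x_2)\,\partial_1M,\qquad M=1-4A^{-1}.
\]
The operator $-L_0$ has a positive eigenvalue in the sector $|k_1|=1$ \cite{MS,FSV}. Set $w=\omega-\bar\omega$.

\smallskip\noindent{\bf Step 1: Growth near the shear flow.}
We show that there are $\kappa,\delta_0,U_0>0$ such that, for $U\ge U_0$,
\begin{equation}\label{tubegrowth}
\sup_{[0,t]}|w|^2\le\delta_0U\quad\Longrightarrow\quad\|J_{0,t}\|\ge c\,e^{\kappa Ut/2}.
\end{equation}
The operator $L_0$ preserves $k_1$. On $\{|k_1|\le k_0\}$ it is the sum of a bounded skew-adjoint operator and a compact one. On $\{|k_1|>k_0\}$ its symmetric part has norm at most $2/k_0$. Choose $\kappa>0$ such that $\kappa/2$ is smaller than the positive eigenvalue and is not the real part of any eigenvalue of $-L_0$. Take $k_0\ge8/\kappa$.

On $\{|k_1|\le k_0\}$, the operator ${\mathsf L}=-L_0-\kappa/2$ has no spectrum on the imaginary axis. Its unstable spectral projection $\Pi_+$ is nonzero and has finite rank. With $\Pi_-=1-\Pi_+$, define
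\[
\cQ(\xi)=\kappa\int_0^\infty\big(|e^{-t{\mathsf L}}\Pi_+\xi|^2-|e^{t{\mathsf L}}\Pi_-\xi|^2\big)\,dt
\]
on this space, and $\cQ(\xi)=-|\xi|^2$ on $\{|k_1|>k_0\}$. The form $\cQ$ takes positive values. Along $\dot\xi=-L_0\xi$ it satisfies
\begin{equation}\label{Qineq}
\frac d{dt}\cQ(\xi)\ge\kappa\cQ(\xi)+c|\xi|^2 .
\end{equation}
Since $e^{t{\mathsf L}}$ is the sum of $e^{-\kappa t/2}$ times a unitary operator and a compact operator, we have $\cQ(\xi)=\langle{\mathcal K}\xi,\xi\rangle-|\xi|^2$ with ${\mathcal K}$ compact. We may truncate ${\mathcal K}$ to finitely many Fourier modes and keep these properties.

For $0<s<\frac12$, the operator $A^{-s/2}L_0A^{s/2}-L_0$ has norm $O(s)$, as its Fourier coefficients show. Fix $s$ so small that \eqref{Qineq} also holds for $\tilde\xi=A^{-s/2}\xi$, with a smaller $c$.

The full linearized equation contains the extra terms $A\xi$, $\{\Delta^{-1}w,\xi\}$ and $\{\Delta^{-1}\xi,w\}$. We claim that the two brackets contribute at most $C|w||\tilde\xi||\tilde\xi|_1$ to $\frac d{dt}\cQ(\tilde\xi)$. This is clear for the part involving ${\mathcal K}$. The product estimate $H^{1-s}\cdot H^s\subset L^2$ gives
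\[
|\langle\{\Delta^{-1}\xi,w\},A^{-s}\xi\rangle|=|\langle w,\{\Delta^{-1}\xi,A^{-s}\xi\}\rangle|\le C|w||\tilde\xi||\tilde\xi|_1 .
\]
For the other bracket we symmetrize in Fourier variables. For $|l|\le|k|$ and $l\ne k$,
\[
\frac{|k\times l|}{|k-l|^2}\,\big(|l|^{-2s}-|k|^{-2s}\big)\le\frac{|l|^{1-2s}}{|k|}\le|k|^{-s}|l|^{-s}.
\]
Hence $|\langle\{\Delta^{-1}w,\xi\},A^{-s}\xi\rangle|\le C\sum_{k,l}|w_{k-l}||\tilde\xi_k||\tilde\xi_l|$, and Ladyzhenskaya's inequality proves the claim. Altogether,
\[
\frac d{dt}\cQ(\tilde\xi)\ge\kappa U\cQ(\tilde\xi)+(cU-C)|\tilde\xi|^2+2|\tilde\xi|_1^2-C|w||\tilde\xi||\tilde\xi|_1\ge\kappa U\cQ(\tilde\xi),
\]
provided that $U\ge U_0$ and $|w|^2\le\delta_0U$. Start from a smooth $\xi$ with $\cQ(\tilde\xi)>0$. Since $\cQ(\tilde\xi)\le C|\xi|_{-1}^2$, and $|\xi|_{-1}$ is the $H$ norm of the velocity, \eqref{tubegrowth} follows.

\smallskip\noindent{\bf Step 2: Probability of staying near the shear flow.}
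Let $P_1$ and $P_2$ be the projections on the modes $|k|\le2$ and $2<|k|\le4$, and let $P=P_1+P_2$. We use a combination of energy and enstrophy, in the manner of \cite{Mar}:
\[
\cH=\langle w,Mw\rangle+4|P_1w|^2,\qquad \tfrac15|w|^2\le\cH\le4|w|^2 .
\]
Both $L_0w$ and $\{\Delta^{-1}w,w\}$ are orthogonal to $Mw$. Also,
\[
|\langle L_0w,P_1w\rangle|\le C|P_1w||Pw|,\qquad|\langle\{\Delta^{-1}w,w\},P_1w\rangle|\le C|w|^2|P_1w| .
\]
Add to the equation the drift $4\bar\omega-U(\chi P_1+P_2)w$, which lies in the span of the forced modes. Its first term cancels the viscous decay of $\bar\omega$. For a large constant $\chi$, It\^o's formula gives
\[
d\cH\le\Big(-2\cH+\frac{C\cH^2}U-\frac U5|Pw|^2+C\sigma^2\Big)dt+d{\mathcal M},\qquad d\langle{\mathcal M}\rangle\le C\sigma^2\cH\,dt .
\]
Fix $\delta\le\delta_0/10$ so small that $C\cH^2/U\le\cH$ when $\cH\le2\delta U$. Suppose that $\cH(0)\le\delta U$, and stop the added drift at the first time $\tau$ at which $\cH=2\delta U$. Let ${\mathbb Q}$ be the law of the resulting process on $[0,1]$, and let $E=\{\tau>1,\ \cH(1)\le\delta U\}$.

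Assume that $U\ge C(1+\sigma^2)$ with $C$ large. Doob's inequality for the martingale part of $e^t\cH$ shows that ${\mathbb Q}(E)\ge\frac12$. Taking expectations gives $\EE_{\mathbb Q}\int_0^{\tau\wedge1}|Pw|^2dt\le C$. By Girsanov's theorem, the relative entropy ${\rm Ent}$ of ${\mathbb Q}$ with respect to $\PP$ is at most $CU^2/\sigma^2$. The entropy inequality yields
\[
\PP(E)\ge\exp\Big(-\frac{{\rm Ent}+\log2}{{\mathbb Q}(E)}\Big)\ge e^{-CU^2/\sigma^2}.
\]
Start from $\bar\omega$ and iterate this bound with the Markov property. By \eqref{tubegrowth},
\[
\Lambda(p)\ge\frac{p\kappa U}2-\frac{CU^2}{\sigma^2}.
\]
The choice $U=p\kappa\sigma^2/(4C)$ is admissible when $p$ exceeds a large multiple of $1+\sigma^{-2}$. It gives $\Lambda(p)\ge cp^2\sigma^2$, and Theorem \ref{visc} is proved. \hfill$\square$

\section{Appendix}\label{s6}
\subsection{Proof of Lemma \ref{lemJ}}
Let $\xi$ solve the linearized equation, or its adjoint in reversed time. By \eqref{tri},
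\[
\frac d{dt}|\xi|^2+\nu|\xi|_1^2\le C|u|_2^{4/3}|\xi|^2 .
\]
We have $|L_u\xi|+|L_u^*\xi|\le C|u|_1|\xi|_{3/2}$ and $|L_u\xi|_1+|L_u^*\xi|_1\le C|u|_3|\xi|_2$. By interpolation,
\[
\frac d{dt}|\xi|_1^2+\frac\nu2|\xi|_2^2\le C|u|_1^8|\xi|^2,\qquad
\frac d{dt}|\xi|_2^2+\frac\nu2|\xi|_3^2\le C|u|_3^6|\xi|^2 .
\]
Integrating these inequalities gives the bounds in $H$, $H^1$ and $H^2$, and by duality in $H^{-2}$. Integrating them against the weight $t-r$ gives the smoothing bounds. In the second assertion of the lemma, the polynomial factor in $\sup|u|_1$ is absorbed in $\Gamma_j$. \hfill$\square$

\subsection{Proof of Lemma \ref{lemLambda}}
Write $J_n=J_{0,n}$, and set
\[
b_p(n)=\sup_{u_0\in\cB_K}\EE\big[\|J_n\|^p\cV(u(n))\big],\qquad b^0_p(n)=\sup_{u_0\in\cB_K}\EE\|J_n\|^p .
\]
Let $L\ge1$ and $p\le q$. If $K$ is large in terms of $L$ and $q$, then \eqref{lyap} gives $\EE[\Gamma_0^q\cV(u(1))]\le e^{-L}\cV(u_0)$ for $u_0\notin\cB_K$. Decomposing according to the first integer time spent in $\cB_K$, we obtain
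\begin{equation}\label{hit}
m_p(n)\le\sum_{j=0}^ne^{-Lj}\,b_p(n-j).
\end{equation}
We let $K_0(q)$ correspond to $L=1$. By H\"older's inequality, for $u_0\in\cB_K$ and any event $E$,
\begin{equation}\label{unweight}
\EE\big[\|J_n\|^p\cV(u(n))^\theta1_E\big]\le Cm_p(n)^\theta\,\big(\EE[\|J_n\|^p1_E]\big)^{1-\theta}.
\end{equation}
Together with \eqref{lyap}, this gives
\begin{equation}\label{bb}
b_p(n+1)\le Cm_p(n)^\theta\,b_p^0(n)^{1-\theta}.
\end{equation}

(a) The sequence $m_p$ is submultiplicative and $m_p(1)<\infty$. So $\bar\Lambda=\lim n^{-1}\log m_p(n)$ exists, and $m_p(n)\ge e^{n\bar\Lambda}$. Clearly $\Lambda(p)\le\bar\Lambda$. By \eqref{hit} and \eqref{bb},
\[
\bar\Lambda\le\max\big(-L,\ \theta\bar\Lambda+(1-\theta)\Lambda(p)\big)\qquad\text{for every }L .
\]
Hence $\bar\Lambda=\Lambda(p)$. Convexity follows from H\"older's inequality, and $\Lambda(0)=0$ by definition.

(b) The first assertion follows from Jensen's inequality and $\int\cV\,d\mu<\infty$. Suppose that $\lambda_1<0$. There are $T_1$, $L'$ and $a>0$ such that $\EE_\mu\max(\log\|J_{T_1}\|,-L')\le-2aT_1$. By exponential mixing \cite{HM08}, the weak law of large numbers holds for these block functionals, uniformly in $u_0\in\cB_K$. Thus $\PP(\|J_l\|\le e^{-al})\to1$ as $l\to\infty$, uniformly in $u_0\in\cB_K$.

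Take $p=\gamma/n$ with $\gamma$ fixed and $n\to\infty$. By Jensen's inequality, $\EE\|J_l\|^{4p}\le C(\gamma)$ for $l\le n$. The Cauchy-Schwarz inequality and \eqref{unif} then give $b_p(l)\le C(\gamma)$ for $l\le n$, and
\[
b_p(l)\le Ce^{-\gamma a/2}+o(1)\qquad\text{for } n/2\le l\le n .
\]
By \eqref{hit}, $m_p(n)<1$ if $\gamma$ and then $n$ are large. Hence $\Lambda(p)<0$.

(c) It suffices to prove the statement with $C\epsilon$ in place of $\epsilon$. We have $m_p(T)\ge e^{\Lambda T}$ and $m_p(l)\le C_\epsilon e^{(\Lambda+\epsilon)l}$. So \eqref{hit} and \eqref{bb} provide $u_0\in\cB_K$ and $n\le T$ with
\[
\EE\|J_n\|^p\ge e^{(\Lambda-C\epsilon)T}.
\]
Since $\EE\|J_n\|^{2p}\le e^{CT}$, values of $\|J_n\|$ outside an interval $[1,e^{C'T}]$ contribute a negligible amount. One of the $O(T)$ remaining dyadic ranges gives the first option.

For the second option, let $\tau$ be the first integer time at which $\|J_\tau\|\ge x_0$. The event $\{\tau>n\}$ contributes at most $e^{\Lambda T/2}$ to $\EE\|J_n\|^p$. By \eqref{lyap}, for $t\le n$,
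\[
\EE\big[\|J_{t,n}\|^p\,\big|\,{\mathcal F}_t\big]\le C\,\cV(u(t))^\theta e^{\Lambda(T-t)+\epsilon T}.
\]
Hence $\EE[\|J_t\|^p\cV(u(t))^\theta1_{\tau=t}]\ge e^{\Lambda t-C\epsilon T}$ for some $1\le t\le n$. By \eqref{unweight}, the same bound holds without the weight, with a larger $C$. On $\{\tau=t\}$ we have $x_0\le\|J_t\|\le x_0\Gamma_{t-1}$. By \eqref{unif} and the Cauchy-Schwarz inequality, the event $\{\Gamma_{t-1}>e^{\epsilon T}\}$ contributes a negligible amount. One of the remaining dyadic ranges satisfies \eqref{level}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Arn} L.~Arnold, A formula connecting sample and moment stability of linear stochastic systems, SIAM J. Appl. Math. 44 (1984).
\bibitem{BBCP} L.~Ba\v nas, D.~Breit, A.~Chaudhary, A.~Prohl, A higher order discretization for the stochastic Navier-Stokes equations with additive noise, arXiv:2602.14268.
\bibitem{BS} P.~Baxendale, D.~Stroock, Large deviations and stochastic flows of diffeomorphisms, Probab. Theory Related Fields 80 (1988).
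\bibitem{BPS} J.~Bedrossian, S.~Punshon-Smith, Chaos in stochastic 2d Galerkin-Navier-Stokes, Comm. Math. Phys. 405 (2024).
\bibitem{BM19} H.~Bessaih, A.~Millet, Strong $L^2$ convergence of time numerical schemes for the stochastic 2D Navier-Stokes equations, IMA J. Numer. Anal. 39 (2019); arXiv:1801.03548.
\bibitem{BM22} H.~Bessaih, A.~Millet, Strong rates of convergence of space-time discretization schemes for the 2D Navier-Stokes equations with additive noise, arXiv:2102.01162.
\bibitem{BP} D.~Breit, A.~Prohl, Numerical analysis of two-dimensional Navier-Stokes equations with additive stochastic forcing, IMA J. Numer. Anal. 43 (2023).
\bibitem{CP} E.~Carelli, A.~Prohl, Rates of convergence for discretizations of the stochastic incompressible Navier-Stokes equations, SIAM J. Numer. Anal. 50 (2012).
\bibitem{FSV} S.~Friedlander, W.~Strauss, M.~Vishik, Nonlinear instability in an ideal fluid, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).
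\bibitem{GM} N.~Glatt-Holtz, C.~Mondaini, Long-term accuracy of numerical approximations of SPDEs with the stochastic Navier-Stokes equations as a paradigm, IMA J. Numer. Anal. (2025).
\bibitem{HM06} M.~Hairer, J.~Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006).
\bibitem{HM08} M.~Hairer, J.~Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations, Ann. Probab. 36 (2008).
\bibitem{HMS} M.~Hairer, J.~Mattingly, M.~Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, Probab. Theory Related Fields 149 (2011).
\bibitem{HPRY} M.~Hairer, S.~Punshon-Smith, T.~Rosati, J.~Yi, Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier-Stokes equations, arXiv:2411.10419.
\bibitem{HS} M.~Hairer, D.~Stacy, Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing, arXiv:2607.05097.
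\bibitem{JMY} A.~Jentzen, T.~M\"uller-Gronbach, L.~Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, arXiv:1506.02828.
\bibitem{KS} S.~Kuksin, A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem{LLZW} J.~Li, C.~Li, T.~Zhou, Z.~Wang, Uniform-in-time approximation and convergence of invariant measures for the damped stochastic Korteweg-de Vries equation, arXiv:2609.15700.
\bibitem{LLL} Z.~Lian, R.~Liu, K.~Lu, Unique ergodicity for the projective process of the 2D Navier-Stokes equation with nondegenerate noise, arXiv:2608.18075.
\bibitem{Mar} C.~Marchioro, An example of absence of turbulence for any Reynolds number, Comm. Math. Phys. 105 (1986).
\bibitem{MP} J.~Mattingly, \'E.~Pardoux, Malliavin calculus for the stochastic 2D Navier-Stokes equation, Comm. Pure Appl. Math. 59 (2006).
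\bibitem{MS} L.~Meshalkin, Ya.~Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, J. Appl. Math. Mech. 25 (1961).
\bibitem{MY} T.~M\"uller-Gronbach, L.~Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise, arXiv:2010.00915.
\bibitem{Pri} J.~Printems, On the discretization in time of parabolic stochastic partial differential equations, M2AN Math. Model. Numer. Anal. 35 (2001).
\bibitem{PR} S.~Punshon-Smith, T.~Rosati, Unique ergodicity of projective cocycles over the 2D stochastic Navier-Stokes equations, arXiv:2609.01697.
\end{thebibliography}
\end{document}
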